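\documentclass[a4paper,oneside,leqno,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\DD{\mathcal{D}}
\newcommand\FF{\mathcal{F}}
\newcommand\KK{\mathcal{K}}
\newcommand\LL{\mathcal{L}}
\newcommand\MM{\mathcal{M}}
\newcommand\OO{\mathcal{O}}
\newcommand\TT{\mathcal{T}}
\newcommand\UU{\mathcal{U}}
\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\m{\mathfrak{m}}
\newcommand\tor{\mathfrak{t}}
\newcommand\ii{\imath}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\theoremstyle{plain}
\newtheorem{nteo}{Theorem}
\newtheorem*{ncorollary}{Corollary}
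\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem*{nobs}{Remark}
\newtheorem{deff}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}
\newtheorem{ej}[teo]{Example}

\title{Split foliations on toric and Fano type varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that split foliations of any codimension whose singularities in codimension two are of Kupka type are stable on every complete toric variety and on every variety of Fano type, with no cohomological hypothesis. For arbitrary singularities, a single number decides which nearby foliations keep the splitting. Singularities are measured in Cox coordinates. If they are measured on the variety itself, stability already fails on $\PP^1\times\PP^2$, and we find the combinatorial condition responsible for this. As an application we construct irreducible components of the spaces of foliations of toric varieties.
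\end{abstract}

\section{Introduction}

A distribution $\DD$ of codimension $q$ on a normal complete complex variety $X$ of dimension $n$ is \emph{split of type} $(\alpha_1,\dots,\alpha_{n-q})$ if
\[ \TT\DD\simeq\bigoplus_{i=1}^{n-q}\OO_X(\alpha_i),\qquad \alpha_i\in\Cl(X). \]
It is then a point of the space $\DD_q(X,\alpha)$ of distributions of degree $\alpha=-K_X-\sum\alpha_i$. If it is integrable, it is also a point of the space of foliations $\FF_q(X,\alpha)$. We call a split distribution (resp.\ foliation) \emph{stable} if all the points of a Zariski neighbourhood in $\DD_q(X,\alpha)$ (resp.\ $\FF_q(X,\alpha)$) are split of the same type. Stability is one of the few general tools for finding irreducible components of these spaces.

Cukierman and Pereira \cite{CP} proved stability on $\PP^n$ in two cases: for codimension one foliations whose non-Kupka singular set has codimension at least three, and for distributions with $q\geq2$ whose whole singular set has codimension at least three. Our starting point is the extension of both results to smooth complete toric varieties by Velazquez \cite[Theorems 1 and 2]{V}, which requires $h^1(X,\OO_X(-\alpha_i))=0$. It is observed in \cite{GMQV}, with weighted projective spaces in view, that his proof in codimension one also works for normal toric varieties. On general smooth varieties, Pereira and dos Santos \cite{PS} showed that \emph{local freeness} of the tangent sheaf is an open condition under a Kupka hypothesis in any codimension; see also \cite{Q,V2}. To deduce stability of a splitting along these lines one assumes $h^1(X,\OO_X(\alpha_i-\alpha_j))=0$.

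We show that neither vanishing is needed, and that $X$ need not be smooth or toric. Suppose that $X$ has a finitely generated Cox ring $R$. As in \cite{V}, the singular set $S(\DD)$ and the Kupka set $K(\FF)$ are subsets of the total coordinate space $Y=\Spec R$; they are defined in Section 2.3. The following is proved in Section 3.1.

\begin{nteo}\label{main1}
Let $X$ be a complete toric variety, a projective variety of Fano type or, more generally, a normal complete variety whose Cox ring is finitely generated and satisfies Serre's condition $S_3$. Let $1\leq q\leq n-1$.
\begin{enumerate}
\item[(a)] Every split foliation $\FF$ of codimension $q$ with $\codim(S(\FF)\setminus K(\FF))\geq3$ is stable.
\item[(b)] Every split distribution $\DD$ of codimension $q$ with $\codim S(\DD)\geq3$ is stable.
\end{enumerate}
In both cases the twisted vector fields that give the splitting extend over a neighbourhood in the moduli space, with its possibly non-reduced scheme structure.
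\end{nteo}

Some condition on the singularities is necessary, even on $\PP^n$ \cite{CP}. In Section 3.2 we drop all such conditions and determine exactly which nearby distributions keep the splitting. Put $N=\dim Y$ and fix a homomorphism $\delta:\Cl(X)\to\ZZ$ that is positive on the non-zero effective classes. Let $\mu(\DD)$ be the coefficient of $(1-t)^{2-N}$ in the Laurent expansion at $t=1$ of the rational function
\[ \sum_{\beta\in\Cl(X)}h^0(X,\TT\DD(\beta))\,t^{\delta(\beta)}. \]

\begin{nteo}\label{main2}
Let $X$ be as in Theorem \ref{main1} and let $\DD\in\DD_q(X,\alpha)$ be any split distribution. Every $\DD'$ in a suitable Zariski neighbourhood of $\DD$ satisfies
\[ \mu(\DD')\leq\mu(\DD),\quad\text{with equality if and only if }\ \TT\DD'\simeq\TT\DD. \]
For codimension one foliations on a toric variety, the same holds with $\mu$ replaced by the $\delta$-weighted degree of the codimension two part of the singular scheme in $Y=\CC^N$.
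\end{nteo}

One would like the hypothesis of Theorem \ref{main1} to involve only the singularities that are visible on $X$. When $X$ is smooth, call a foliation \emph{tame} if its non-Kupka singular set in $X$ has codimension at least three. Call a distribution tame if its singular set in $X$ has codimension at least three. Tameness does not imply stability, even under the cohomological hypothesis of \cite{V}. Indeed, take affine coordinates $x$ on $\PP^1$ and $y,z$ on $\PP^2$, and let $\FF_t$ be the foliation of $\PP^1\times\PP^2$ by the levels of
\[ x^4y+x^2z+t\,x^3 . \]
All the $\FF_t$ are tame and $\TT\FF_0\simeq\OO\oplus\OO(-2,1)$, but $\FF_t$ is not split for $t\neq0$. Section 3.3 explains this as follows. By a toric $\PP^2$-bundle we mean the projectivization of a sum of three line bundles.

\begin{nteo}\label{main3}
Let $X$ be a smooth complete toric variety and $1\leq q\leq n$. The following are equivalent.
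\begin{enumerate}
\item[(a)] Any two invariant prime divisors of $X$ meet.
\item[(b)] On every toric $\PP^2$-bundle over $X$, every tame split foliation of codimension $q$ is stable.
\end{enumerate}
If $X$ is projective and $2\leq q\leq n-2$, they are also equivalent to:
\begin{enumerate}
\item[(c)] On $X$, every tame split distribution of codimension $q$ is stable.
\end{enumerate}
The equivalences remain true if (b) and (c) are restricted to splitting types with $h^1(\OO(-\alpha_i))=0$ for all $i$.
\end{nteo}

\begin{nobs}
Under (a), tame split foliations on $X$ itself are stable as well. We do not classify the varieties that fail (a) and carry an unstable tame split \emph{foliation} themselves. On a product of projective spaces we prove that tame split foliations are stable when their degree on each factor $\PP^1$ is at most $3$ (Proposition \ref{three}). The example above has degree $(4,2)$, so this bound is sharp.
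\end{nobs}

Finally, let $X$ be a complete toric variety with torus $T$. Let $u_1,\dots,u_N\in\tor=\mathrm{Lie}(T)$ be the primitive generators of its rays and $D_1,\dots,D_N$ the corresponding divisors. A subspace $W\subseteq\tor$ spans a foliation $\FF_W$. In Section 3.4 we deduce:

\begin{ncorollary}
Let $W_0\subseteq\tor$ be spanned by some of the $u_i$. Suppose that the distinct lines $\CC u_i\subseteq W_0$ are linearly independent, and that the $u_k\notin W_0$ are pairwise distinct modulo $W_0$. Let $\dim W_0<p<n$ and $\alpha=\sum_{u_k\notin W_0}[D_k]$. Then the $\Aut^0(X)$-translates of the foliations $\FF_W$, for general $W\supseteq W_0$ of dimension $p$, are dense in an irreducible component of $\FF_{n-p}(X,\alpha)$.
\end{ncorollary}

The proofs use the principle that, in depth three, obstructions to lifting sections are detected in codimension two. It goes back to Grothendieck \cite{SGA2}, underlies the flatness criteria of Koll\'ar \cite{Ko}, and was applied to distributions in \cite{CP,PS}. We apply it on $Y$ to the module of all twisted vector fields tangent to $\DD$. The main local problem is that the radial vector fields may become dependent in codimension two.

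\section{Preliminaries}

\subsection{Cox rings and Euler sequences}

Throughout, $X$ is a normal complete complex variety of dimension $n$ such that $\Cl(X)$ is finitely generated, of rank $s$, and the Cox ring $R=\bigoplus_{\beta\in\Cl(X)}H^0(X,\OO_X(\beta))$ is finitely generated. We recall some facts from \cite[Sections 1.5 and 1.6]{ADHL}. The variety $Y=\Spec R$ is normal and irreducible of dimension $N=n+s$, and $G=\Hom(\Cl(X),\CC^*)$ acts on it. Over the smooth locus $X_r$ there is a principal $G$-bundle $\pi:Y_r\to X_r$ with $\pi_*\OO_{Y_r}=\bigoplus_\beta\OO_{X_r}(\beta)$, where $Y_r\subseteq Y$ is open and $\codim(Y\setminus Y_r)\geq2$. No non-zero effective divisor on $X$ is principal, so a homomorphism $\delta$ as in the introduction exists.

An element $\xi$ of $\g=\Hom(\Cl(X),\CC)$ defines the \emph{radial} vector field $f\mapsto\langle\xi,\deg f\rangle f$ on $Y$. On $Y_r$ we have the Euler sequence
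\[ 0\longrightarrow\g\otimes\OO_{Y_r}\longrightarrow\TT Y_r\longrightarrow\pi^*\TT X_r\longrightarrow0. \]
The graded $R$-modules
\[ \Theta=H^0(Y_r,\pi^*\TT X_r),\qquad\Lambda^k=H^0(Y_r,\pi^*\Omega^k_{X_r}) \]
are finitely generated and reflexive. Their pieces of degree $\beta$ are $H^0(X_r,\TT X_r(\beta))$ and $H^0(X_r,\Omega^k_{X_r}(\beta))$. An element $\omega\in\Lambda^k_\alpha$ is a homogeneous form on $Y_r$ with $\ii_\xi\omega=0$ for all $\xi\in\g$. Cartan's identity gives Euler's formula
\begin{equation}\label{euler}
\ii_\xi d\omega=\langle\xi,\alpha\rangle\,\omega .
\end{equation}

\begin{deff}
A \emph{chart} of $Y$ is a composition $\varphi:V\to V/\Gamma\to Y$, where $V$ is a smooth affine variety, $\Gamma$ is a finite group acting freely in codimension one, and $V/\Gamma\to Y$ is \'etale.
\end{deff}

By Artin approximation \cite[Corollary 2.6]{Ar}, the charts cover the locus where $Y$ is smooth or has quotient singularities. This locus is Cohen--Macaulay. A chart is \'etale over $Y_r$ by purity, so forms and vector fields on $Y_r$ lift to $\varphi^{-1}(Y_r)$ and extend to $V$. We denote the lifts by the same letters.

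\begin{ej}\label{toric}
If $X$ is toric then $R=\CC[x_1,\dots,x_N]$ with $\deg x_k=[D_k]$, and
\[ \g=\Big\{\sum a_kx_k\partial_k\ :\ \sum a_ku_k=0\Big\},\qquad\partial_k=\partial/\partial x_k . \]
Thus $\tor=\CC^N/\g$, and the standard basis maps to $u_1,\dots,u_N$. If $X$ is smooth, the \emph{irrelevant locus} $Y\setminus Y_r$ is a union of coordinate subspaces. It contains $P_{ij}=\{x_i=x_j=0\}$ exactly when $D_i\cap D_j=\emptyset$. See \cite[Chapter 5]{CLS}.
\end{ej}

\begin{ej}
Suppose that $X$ is projective of Fano type, that is, $-(K_X+\Delta)$ is ample for some klt pair $(X,\Delta)$. Then $R$ is finitely generated and $Y$ is klt \cite{BCHM,GOST,Br}. Hence $Y$ is Cohen--Macaulay, and by \cite[Proposition 9.3]{GKKP} the charts cover it outside a closed set of codimension at least three.
\end{ej}

We will often use the following consequence of the vanishing of local cohomology \cite[Expos\'e III]{SGA2}. Let $Z$ be a closed subset of a variety $U$. The restriction $H^1(U,\OO)\to H^1(U\setminus Z,\OO)$ is injective if $U$ is normal and $\codim Z\geq2$. It is bijective if $U$ satisfies $S_3$ and $\codim Z\geq3$.

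\begin{lema}\label{radial}
Let $V$ be a chart and $\Sigma\subseteq V$ an irreducible subvariety of codimension two. Let $z\in\Sigma$ be a general point and $x,y$ local equations of $\Sigma$ at $z$. Suppose that $\g\to T_zV$ is not injective. Then its kernel is a line $\CC\xi$, all radial fields are tangent to $\Sigma$, and near $z$
\[ \xi=xw_1+yw_2 \]
for vector fields $w_1,w_2$ whose values at $z$ span a complement of $T_z\Sigma$.
\end{lema}

\begin{proof}
Let $\h$ be the kernel. A radial field vanishes at $z$ if and only if it preserves the maximal ideal of $\varphi(z)$. Indeed, $\varphi$ is quasi-finite, and in characteristic zero a derivation that preserves an ideal preserves its radical. So $\h$ is the annihilator of the degrees of those homogeneous generators of $R$ that do not vanish at $\varphi(z)$. It is therefore the same for all general $z$, and its elements vanish along $\Sigma$.

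Consider the Jordan decomposition of $\xi\in\h$ as a formal vector field at $z$. The homogeneous elements of $R$ are eigenfunctions of $\xi$, so the nilpotent part kills them. Their differentials generically span $\Omega^1_V$, so the nilpotent part is zero. Since $\h$ is abelian, it consists of diagonal linear fields in suitable formal coordinates.

In particular, the zero scheme of any $\xi\in\h\setminus\{0\}$ is smooth at $z$. It contains $\Sigma$ and has codimension at least two, because it misses $\varphi^{-1}(Y_r)$. Hence it equals $\Sigma$ near $z$. Thus there are two formal coordinates $x',y'$ such that every non-zero element of $\h$ is $ax'\partial_{x'}+by'\partial_{y'}$ with $ab\neq0$. This forces $\dim\h=1$ and gives the expression for $\xi$. The radial fields commute with $\xi$, so they preserve its zero scheme.
\end{proof}

\subsection{Preliminaries on differential forms}

All local base rings $A$ are Noetherian $\CC$-algebras with residue field $\CC$. Let $V$ be smooth, let $\omega_A\in H^0(V,\Omega^q_V)\otimes A$, and let $\omega$ be its reduction modulo the maximal ideal. Following \cite{dM}, consider the Pl\"ucker and integrability equations
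\begin{align}
\ii_w\omega_A\wedge\omega_A&=0,\label{pl}\\
\ii_w\omega_A\wedge d\omega_A&=0,\label{fr}
\end{align}
for all local sections $w$ of $\bigwedge^{q-1}\TT V$. At a point where $\omega\neq0$, equation \eqref{pl} says that $\omega_A=\theta_1\wedge\dots\wedge\theta_q$, where the $\theta_i$ are part of a coframe. So $\ker\omega_A$ is a subbundle of corank $q$ there. Equation \eqref{fr} then says that $\theta_i\wedge d\omega_A=0$ for all $i$, that is, $d\omega_A=\theta\wedge\omega_A$ for some $1$-form $\theta$.

We need the Kupka phenomenon over a non-reduced base; compare \cite{dM,Q,PS}.

\begin{lema}\label{kupka}
Let $A$ be Artinian. Suppose that $\omega_A$ satisfies \eqref{pl} and \eqref{fr}, and that $d\omega(z)\neq0$. Then, near $z$, the sheaf $\KK=\ker d\omega_A$ is a subbundle of corank $q+1$, and $\omega_A=\ii_vd\omega_A$ for some vector field $v$ with coefficients in $A$. For any such $v$ we have $\ker\omega_A=\KK\oplus(\OO_V\otimes A)v$ wherever $\omega\neq0$.
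\end{lema}

\begin{proof}
A form with coefficients in $A$ that vanishes on a dense open set is zero. On the dense open set $\{\omega\neq0\}$ we have locally $d\omega_A=\theta\wedge\omega_A$, so $d\omega_A$ satisfies the Pl\"ucker equations everywhere. Hence $d\omega_A=\eta_0\wedge\dots\wedge\eta_q$ near $z$, with the $\eta_i$ part of a coframe. The sections of $\KK$ annihilate $\omega_A$ on $\{\omega\neq0\}$, and so everywhere. Thus $\omega_A\in\bigwedge^q\langle\eta_0,\dots,\eta_q\rangle$, which gives $v$. Where $\omega\neq0$, the value of $v$ is not in $\KK$. There $\KK$ and $v$ span a subbundle of corank $q$ contained in $\ker\omega_A$, and so equal to it.
\end{proof}

Now let $W\subseteq\CC^r$ have codimension $q\geq1$, let $e_1,\dots,e_r$ be the standard basis, and put $I=\{k:e_k\in W\}$. Choose a basis $m_1,\dots,m_q$ of the linear forms vanishing on $W$, and set
\[ \omega_W=\Big(\prod_{k\notin I}z_k\Big)\bigwedge_{j=1}^q\Big(\sum_k m_j(e_k)\frac{dz_k}{z_k}\Big). \]

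\begin{lema}\label{monomial}
The form $\omega_W$ is polynomial, satisfies \eqref{pl} and \eqref{fr}, and has no zeros in codimension one. If $e_k-e_l\notin W$ for all distinct $k,l\notin I$, then the common zeros of $\omega_W$ and $d\omega_W$ have codimension at least three in $\CC^r$.
\end{lema}

\begin{proof}
The equations hold because $\omega_W$ is a multiple of a product of closed $1$-forms. Write $\bar e_k$ for the class of $e_k$ in $\CC^r/W\simeq\CC^q$. The coefficient of $dz_J$ is $\det(\bar e_J)\prod_{k\notin I\cup J}z_k$.

Take a point where at most two coordinates vanish, and let $K$ be the set of indices $k\notin I$ with $z_k=0$ there. If the $\bar e_k$ with $k\in K$ are independent, complete them to a basis $\bar e_J$ to see that $\omega_W\neq0$ at the point. This covers $|K|\leq1$. Otherwise $K=\{k,l\}$ and $\bar e_l=\lambda\bar e_k$. Choose a basis $\bar e_k,\bar e_J$. The coefficient of $dz_k\wedge dz_l\wedge dz_J$ in $d\omega_W=(\sum_{i\notin I}dz_i/z_i)\wedge\omega_W$ is
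\[ (\lambda-1)\det(\bar e_k,\bar e_J)\prod_{i\notin I\cup J\cup K}z_i . \]
It is non-zero at the point if $\lambda\neq1$.
\end{proof}

\subsection{Distributions and Foliations}

Let $1\leq q\leq n-1$ and $p=n-q$. The scheme $\DD_q(X,\alpha)\subseteq\PP\Lambda^q_\alpha$ is cut out by \eqref{pl} in the set of forms with no zeros in codimension one. This set is open, since its complement is the union of the images of the finitely many non-empty products $\PP R_\beta\times\PP\Lambda^q_{\alpha-\beta}$ with $\beta\neq0$. The closed subscheme $\FF_q(X,\alpha)$ is cut out by \eqref{fr}.

The tangent sheaf of $\DD=[\omega]$ is the reflexive sheaf $\TT\DD=\ker\omega\subseteq\TT X$. It has rank $p$ and determinant $-K_X-\alpha$. All twists are understood to be reflexive.

\begin{deff}
A point $y\in Y$ is \emph{regular} for $\DD=[\omega]$ if $\omega(z)\neq0$ for some point $z$ over $y$ in some chart. The \emph{singular set} $S(\DD)$ consists of all other points. For a foliation $\FF$, the \emph{Kupka set} $K(\FF)$ consists of those $y\in S(\FF)$ such that $d\omega(z)\neq0$ for some point $z$ over $y$ in some chart.
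\end{deff}

Charts are open maps, so $S(\DD)$ and $S(\FF)\setminus K(\FF)$ are closed. They are also $G$-invariant. For toric $X$ these are the definitions of \cite{V}. On $Y_r$ they give the preimages of the usual singular and Kupka sets of $X_r$. We write $Y_0=Y_r\setminus S(\DD)$; its complement has codimension at least two.

A \emph{deformation} of $\omega$ over $A$ is an element $\omega_A\in\Lambda^q_\alpha\otimes A$ that reduces to $\omega$ and satisfies \eqref{pl}. When we deform foliations we also require \eqref{fr}. Define the graded module
\[ M(\omega_A)=\ker\big(\Theta\otimes A\to\Lambda^{q-1}\otimes A,\ v\mapsto\ii_v\omega_A\big). \]
Then $M(\omega)=\bigoplus_\beta H^0(X,\TT\DD(\beta))$ is reflexive. If $\DD$ is split of type $(\alpha_i)$, then $M(\omega)\simeq\bigoplus R(\alpha_i)$.

\begin{obs}\label{frame}
Conversely, suppose that $\alpha=-K_X-\sum\alpha_i$ and that elements $v_i\in M(\omega)_{-\alpha_i}$ satisfy $v_1\wedge\dots\wedge v_p\neq0$. The determinant of the induced map $\bigoplus\OO_X(\alpha_i)\to\TT\DD$ is a non-zero section of $\OO_X$, hence a constant. So this map of reflexive sheaves is an isomorphism in codimension one, and therefore everywhere.
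\end{obs}

\begin{lema}\label{AR}
Let $\omega_A$ be a deformation over $(A,\m)$. If $v\in M(\omega)_\beta$ lifts to $M(\omega_{A/\m^k})$ for every $k$, then it lifts to $M(\omega_A)_\beta$.
\end{lema}

\begin{proof}
Contraction is a map $\lambda:\Theta_\beta\otimes A\to\Lambda^{q-1}_{\alpha+\beta}\otimes A$ of free modules of finite rank. By the Artin--Rees lemma, $\operatorname{im}\lambda\cap(\Lambda^{q-1}_{\alpha+\beta}\otimes\m^k)\subseteq\m\operatorname{im}\lambda$ for some $k$. Choose $v'\in\Theta_\beta\otimes A$ reducing to $v$ with $\lambda(v')\equiv0$ modulo $\m^k$. Then $\lambda(v')=\lambda(v'')$ for some $v''\in\Theta_\beta\otimes\m$, and $v'-v''$ is a lift.
\end{proof}

We close this section by comparing $M(\omega)$ with the polynomial vector fields when $X$ is toric. Let $\widehat M$ be the module of polynomial fields on $\CC^N$ that annihilate $\omega$. The Euler sequence gives an exact sequence
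\begin{equation}\label{hat}
0\longrightarrow\g\otimes R\longrightarrow\widehat M\longrightarrow M(\omega)\longrightarrow C\longrightarrow0,
\end{equation}
and $M(\omega)$ is the double dual of $\widehat M/(\g\otimes R)$. The cokernel $C$ is supported where the radial fields are dependent. By Example \ref{toric}, this locus has codimension at least two, and its components of codimension two are the $P_{ij}$ with $u_i=-u_j$. For such a pair, $\xi_{ij}=x_i\partial_i+x_j\partial_j$ is radial.

\begin{lema}\label{opposite}
Let $\FF=[\omega]\in\FF_q(X,\alpha)$ be a foliation on a complete toric variety. Suppose $u_i=-u_j$ and put $c=\langle\xi_{ij},\alpha\rangle$.
\begin{enumerate}
\item[(a)] If $c=0$, then $P_{ij}\not\subseteq S(\FF)$ and $C$ has length one at the generic point of $P_{ij}$.
\item[(b)] If $c\neq0$, then $C$ vanishes at that point, and $\langle\xi_{ij},\beta\rangle\geq0$ whenever $M(\omega)_\beta\neq0$.
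\end{enumerate}
\end{lema}

\begin{proof}
Write $\xi=\xi_{ij}$, and call $\langle\xi,\beta\rangle$ the weight of an element of degree $\beta$.

(a) A form of weight zero involves neither $x_i,x_j$ nor their differentials. So $\omega$ does not vanish along $P_{ij}$, and $\partial_i,\partial_j\in\widehat M$. Let $\g_1$ be a complement of $\CC\xi$ in $\g$. At the generic point of $P_{ij}$, the module $\widehat M$ has a basis containing $\partial_i$, $\partial_j$ and a basis of $\g_1$. There $\widehat M/(\g\otimes R)$ is the sum of a free module and a copy of the ideal $(x_i,x_j)$. It has colength one in its double dual.

(b) For $v\in\widehat M$, integrability gives $\ii_vd\omega=\theta(v)\omega$ with $\theta(v)$ regular on $Y_0$, hence on $Y$. The map $\theta:\widehat M\to R$ is $R$-linear and preserves degrees. By \eqref{euler} we have $\theta(\xi)=c$, so $\widehat M=R\xi\oplus\ker\theta$. The space $\g_1=\g\cap\ker\theta$ is a complement of $\CC\xi$, and it injects into the tangent space of $Y$ at a general point of $P_{ij}$. Hence $\g\otimes R$ is a direct summand of the reflexive module $\widehat M$ at the generic point of $P_{ij}$. The quotient is reflexive there, so $C$ vanishes.

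Suppose that $M(\omega)$ has a non-zero homogeneous element of negative weight. It lifts to $\widehat M$ after multiplication by a homogeneous polynomial outside $(x_i,x_j)$, and such a polynomial has weight zero. A homogeneous polynomial field of negative weight has the form $f\partial_i+g\partial_j$, with $f,g$ independent of $x_i,x_j$. If non-zero, it is generically independent of $\xi$. It follows that $\partial_i,\partial_j\in\widehat M$. The polynomials $\theta(\partial_i)$ and $\theta(\partial_j)$ have weight $-1$, so they vanish. Then $c=\theta(\xi)=0$, a contradiction.
\end{proof}

\section{Stability}

\subsection{Split foliations}

We treat foliations and distributions together. Fix $[\omega]$. Put $B=S(\FF)\setminus K(\FF)$ if we deform it as a foliation $\FF$, and $B=S(\DD)$ if we deform it as a distribution $\DD$. The first step does not use the splitting.

\begin{prop}\label{local}
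Let $\omega_A$ be a deformation over an Artinian local ring $A$, and let $A'\neq0$ be a quotient of $A$. Then $M(\omega_A)\to M(\omega_{A'})$ is surjective on $Y_0$, and at the generic point of every irreducible subvariety of codimension two of $Y$ that is not contained in $B$.
\end{prop}

\begin{proof}
On $Y_0$, the kernel $\MM_A$ of $\omega_A$ in $\pi^*\TT X_r\otimes A$ is a subbundle that reduces to $\MM_{A'}$, and $M(\omega_A)=H^0(Y_0,\MM_A)$. This gives the first claim.

A subvariety as in the statement is dominated by an irreducible subvariety $\Sigma$ of codimension two in a chart $\varphi:V\to V/\Gamma\to Y$, with the following property at a general point $z\in\Sigma$. Either $\omega(z)\neq0$, or we are in the \emph{Kupka case}: $\omega$ vanishes along $\Sigma$, $d\omega(z)\neq0$, and $\omega_A$ satisfies \eqref{fr}. Put $V_0=\varphi^{-1}(Y_0)$ and $\OO_A=\OO_V\otimes A$.

\medskip
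\emph{Claim.} There is a neighbourhood $V'$ of $z$ such that $\varphi^*\MM_A$ is a free $\OO_A$-module on $V'\cap V_0$.
\medskip

Let us see why this suffices. A basis reduces to a basis of $\varphi^*\MM_{A'}$, and functions extend across $V\setminus V_0$. So the direct images of these two sheaves under $V_0\hookrightarrow V$ are free on $V'$, and the map between them is surjective at the generic points of $\Gamma\cdot\Sigma$. Pushing forward to $V/\Gamma$ and taking invariants is exact. By flat base change, it yields the pullback of $M(\omega_A)\to M(\omega_{A'})$ to $V/\Gamma$. As $V/\Gamma\to Y$ is \'etale, the proposition follows.

To prove the claim, work near $z$. If $\omega(z)\neq0$, let $E=\ker\omega_A\subseteq\TT V\otimes A$. In the Kupka case, let $E=\KK\oplus\OO_Av$ as in Lemma \ref{kupka}. In both cases $E$ is a free module, with a map to $\TT V\otimes A$ that identifies it with $\ker\omega_A$ on $V_0$. The radial fields are sections of $E$ on $V_0$, so they extend to sections of $E$ near $z$. On $V_0$ we have
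\[ \varphi^*\MM_A=E/(\g\otimes\OO_A). \]
If $\g\to T_zV$ is injective, a basis of $\g$ is part of a basis of $E$, and we are done. Otherwise take $\xi=xw_1+yw_2$ as in Lemma \ref{radial}, and note that $\Sigma\cap V_0=\emptyset$.

Suppose first that $\omega(z)\neq0$. Then $E$ is a direct summand of $\TT V\otimes A$. Applying a projection onto $E$, we get $\xi=xw_1'+yw_2'$ with $w_k'\in E$. Since $x,y$ is a regular sequence, $w_k'-w_k$ vanishes along $\Sigma$. By Lemma \ref{radial}, the fields $w_1',w_2'$ and a basis of a complement of $\CC\xi$ in $\g$ are independent at $z$. They are therefore part of a basis of $E$, and
\[ E/(\g\otimes\OO_A)\simeq\big(\OO_A^2/\OO_A\cdot(x,y)\big)\oplus\OO_A^{p-1}. \]
Outside $\Sigma$, the map $(f,g)\mapsto yf-xg$ identifies the first summand with $\OO_A$. This proves the claim in this case.

Suppose now that we are in the Kupka case, and put $c=\langle\xi,\alpha\rangle$. We show that $c\neq0$. Otherwise \eqref{euler} gives $x\,\ii_{w_1}d\omega+y\,\ii_{w_2}d\omega=0$, so $w_1(z)$ and $w_2(z)$ annihilate $d\omega(z)$. The restriction of $d\omega(z)$ to $T_z\Sigma$ is also zero, because $\omega$ vanishes along $\Sigma$. Hence $d\omega(z)=0$, a contradiction.

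By \eqref{euler} we may therefore take $v=\xi/c$. The complement $\g_1=\{\xi'\in\g:\langle\xi',\alpha\rangle=0\}$ of $\CC\xi$ lies in $\KK$, again by \eqref{euler}, and it injects into $T_zV$. So $E/(\g\otimes\OO_A)=\KK/(\g_1\otimes\OO_A)$ is free.
\end{proof}

The next statement needs no hypothesis on the depth of $R$. We identify $\bigwedge^p\TT X_r$ with $\Omega^q_{X_r}(-K_X)$.

\begin{teo}\label{general}
Let $[\omega]$ be split of type $(\alpha_1,\dots,\alpha_p)$, and suppose that
\[ H^1(Y\setminus B,\OO_Y)_{\alpha_i-\alpha_j}=0\quad\text{for all }i,j. \]
Then $[\omega]$ is stable. More precisely, it has an open neighbourhood $\UU$ in the scheme $\FF_q(X,\alpha)$ (resp.\ $\DD_q(X,\alpha)$) over which the tautological form is $v_1\wedge\dots\wedge v_p$, for some $v_i\in\Theta_{-\alpha_i}\otimes\OO(\UU)$ that annihilate it.
\end{teo}

\begin{proof}
Let $\omega_A$ be a deformation over an Artinian ring, and let $A\to A'$ be a surjection of local rings with kernel of length one. There is an exact sequence of finitely generated graded $R$-modules
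\[ 0\longrightarrow M(\omega)\longrightarrow M(\omega_A)\longrightarrow M(\omega_{A'})\longrightarrow Q\longrightarrow0. \]
By Proposition \ref{local}, the $G$-invariant open set $U=Y\setminus(B\cup\Supp Q)$ contains $Y_0$, and its complement in $Y\setminus B$ has codimension at least three. Since $Y\setminus B$ is covered by charts, it is Cohen--Macaulay. Hence $H^1(U,\OO_Y)=H^1(Y\setminus B,\OO_Y)$.

On $U$, the first three modules give a short exact sequence of sheaves. Each module equals its module of sections over $U$, because $U\supseteq Y_0$. In degree $-\alpha_j$ we obtain the exact sequence
\[ M(\omega_A)_{-\alpha_j}\longrightarrow M(\omega_{A'})_{-\alpha_j}\longrightarrow\bigoplus_iH^1(U,\OO_Y)_{\alpha_i-\alpha_j}=0. \]
By induction on the length of $A$, every element of $M(\omega)_{-\alpha_j}$ lifts to $M(\omega_A)$.

Now let $(A,\m)$ be the local ring of the moduli scheme at $[\omega]$. Let $\omega_A$ be the tautological form, normalized by $\ell(\omega_A)=1$ for some linear form $\ell$ on $\Lambda^q_\alpha$. By Lemma \ref{AR}, the homogeneous basis of $M(\omega)$ lifts to elements $v_i\in M(\omega_A)_{-\alpha_i}$. Put $\eta=v_1\wedge\dots\wedge v_p\in\Lambda^q_\alpha\otimes A$.

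Modulo $\m^k$, the $v_i$ are sections of the rank $p$ subbundle $\MM_{A/\m^k}$. So $\eta$ is a multiple of $\omega_{A/\m^k}$ by a function of degree zero on $Y_0$, that is, by an element of $A/\m^k$. By Krull's intersection theorem, $\eta=\ell(\eta)\omega_A$. The reduction of $\eta$ is non-zero, so $\ell(\eta)$ is a unit, and we absorb it in $v_1$. These identities hold over a neighbourhood $\UU$. Every point of $\UU$ is split of type $(\alpha_i)$ by Remark \ref{frame}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The variety $Y$ is affine and satisfies $S_3$, and $\codim B\geq3$. Hence $H^1(Y\setminus B,\OO_Y)=H^1(Y,\OO_Y)=0$, and Theorem \ref{general} applies.
\end{proof}

\begin{obs}\label{rigid}
Theorem \ref{general} also contains the criterion by rigidity of the tangent sheaf mentioned in the introduction. If $X$ is smooth and $[\omega]$ is tame, then $H^1(Y\setminus B,\OO)$ injects into
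\[ H^1(Y_r\setminus B,\OO)=H^1(Y_r,\OO)=\bigoplus_\beta H^1(X,\OO_X(\beta)). \]
So $[\omega]$ is stable whenever $h^1(X,\OO_X(\alpha_i-\alpha_j))=0$ for all $i,j$.
\end{obs}

\subsection{Arbitrary singular sets}

For a finitely generated graded $R$-module $P$, put $H_P(t)=\sum_\beta\dim P_\beta\,t^{\delta(\beta)}$. If $P\neq0$, this is a rational function with a pole of order $\dim P$ at $t=1$. When $\codim\Supp P\geq2$, we set
\[ \deg_2P=\lim_{t\to1}(1-t)^{N-2}H_P(t). \]
This number is non-negative, and it vanishes exactly when $\codim\Supp P\geq3$. It depends only on the lengths of $P$ at the primes of height two. If $X$ is toric and $J\subseteq R$ is generated by the coefficients of $\omega$, the weighted degree in Theorem \ref{main2} is $\deg_2(R/J)$.

\begin{prop}\label{curve}
Suppose that $R$ satisfies $S_3$ and that $[\omega]$ is split. Let $\omega_A$ be a deformation over a discrete valuation ring $A$, and let $Q$ be the cokernel of $M(\omega_A)\to M(\omega)$. Then either $Q=0$ or $\codim\Supp Q=2$.
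\end{prop}

\begin{proof}
At the points of $Y_0$ in the closed fibre, the kernel of $\omega_A$ is a subbundle. So $Q$ vanishes on $Y_0$. Suppose that $\codim\Supp Q\geq3$, and put $U=Y\setminus\Supp Q$.

Let $\tau$ be a uniformizer and $M_k=M(\omega_A)/\tau^kM(\omega_A)$. Since $\Theta\otimes A$ and $\Lambda^{q-1}\otimes A$ have no $\tau$-torsion, we have inclusions $M_k\subseteq M(\omega_{A/\tau^k})$ and exact sequences
\[ 0\longrightarrow M_1\xrightarrow{\ \tau^k\ }M_{k+1}\longrightarrow M_k\longrightarrow0. \]
On $U$, the module $M_1$ agrees with the free module $M(\omega)$. Hence $H^0(U,M_1)=M(\omega)$ and $H^1(U,M_1)=0$. It follows that every element of $M(\omega)$ lifts to $H^0(U,M_k)\subseteq M(\omega_{A/\tau^k})$ for every $k$. By Lemma \ref{AR}, $Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Write $\DD=[\omega]$. Apply generic flatness and Noetherian induction to the cokernel of the contraction $\Theta\to\Lambda^{q-1}$ with the tautological form. We obtain a partition of $\DD_q(X,\alpha)$ into finitely many irreducible locally closed sets, on each of which $\dim M(\omega')_\beta$ is constant for every $\beta$. Let $\UU$ be the complement of those closures of strata that do not contain $\DD$.

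Let $\DD'=[\omega']\in\UU$. There is a smooth pointed curve mapping to $\DD_q(X,\alpha)$ whose base point maps to $\DD$ and whose general point maps to the stratum of $\DD'$. Its local ring $A$ at the base point carries a deformation $\omega_A$. The module $M(\omega_A)_\beta$ is a direct summand of $\Theta_\beta\otimes A$ of rank $\dim M(\omega')_\beta$. With $Q$ as in Proposition \ref{curve}, we get
\[ \dim M(\omega)_\beta-\dim M(\omega')_\beta=\dim Q_\beta\quad\text{for all }\beta . \]
Therefore $\mu(\DD)-\mu(\DD')=\deg_2Q\geq0$. By the proposition, equality forces $Q=0$. In that case $\DD'$ belongs to the locally closed set
\[ Z=\{[\omega'']:\dim M(\omega'')_{-\alpha_i}=\dim M(\omega)_{-\alpha_i}\text{ for all }i\}. \]
Over $Z$, with its reduced structure, the spaces $M(\omega'')_{-\alpha_i}$ form vector bundles. So the basis of $M(\omega)$ extends near $\DD$ in $Z$, with non-zero exterior product. By Remark \ref{frame} we can shrink $\UU$ so that every point of $Z\cap\UU$ is split of type $(\alpha_i)$. Conversely, $\mu$ depends only on the isomorphism class of the tangent sheaf. This proves the first statement.

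Now let $X$ be toric and let $\FF=[\omega]$ be any point of $\FF_1(X,\alpha)$. Combining \eqref{hat} with the exact sequence
\[ 0\longrightarrow\widehat M\longrightarrow\bigoplus_kR(D_k)\xrightarrow{\ \omega\ }R(\alpha)\longrightarrow(R/J)(\alpha)\longrightarrow0, \]
we see that $\mu(\FF)-\deg_2(R/J)-\deg_2C$ depends only on $\alpha$. By Lemma \ref{opposite}, so does $\deg_2C$. Hence $\mu$ and $\deg_2(R/J)$ differ by a constant on $\FF_1(X,\alpha)$.
\end{proof}

\subsection{The irrelevant locus}

We now examine how much of the hypothesis of Theorem \ref{main1} is needed along $Y\setminus Y_r$.

\begin{prop}\label{counter}
Let $X$ be a smooth complete toric variety with $D_1\cap D_2=\emptyset$. There is a toric $\PP^2$-bundle $X'$ over $X$ with the following property. For every $1\leq q\leq n$ there is an algebraic family $(\FF_t)_{t\in\CC}$ of tame foliations on $X'$, of codimension $q$ and constant degree, such that:
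\begin{enumerate}
\item $\FF_0$ is split, and its type satisfies $h^1(X',\OO_{X'}(-\alpha_i))=0$ for all $i$;
\item $\FF_t$ is not split for $t\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X'$ be the quotient of $Y'_r=Y_r\times(\CC^3\setminus\{0\})$ by $G\times\CC^*$, where $\Pic(X')=\Pic(X)\oplus\ZZ H$ and the new variables have degrees
\[ \deg y_0=H-D_1-D_2,\qquad\deg y_1=H-2D_1,\qquad\deg y_2=H-2D_2. \]
Put
\[ \sigma_t=x_1^2y_1+x_2^2y_2+t\,x_1x_2y_0,\qquad(z_1,\dots,z_{N+2})=(x_1,\dots,x_N,y_0,\sigma_t). \]
The functions $x_1,x_2$ have no common zero on $Y'_r$. Where $x_1\neq0$ the $z_k$ and $y_2$ form a coordinate system, and where $x_2\neq0$ so do the $z_k$ and $y_1$. Thus $z:Y_r'\to\CC^{N+2}$ is a submersion. The kernel of its differential is generated by
\[ w=x_2^2\,\partial/\partial y_1-x_1^2\,\partial/\partial y_2, \]
which defines a subsheaf $\LL\simeq\OO_{X'}(H-2D_1-2D_2)$ of $\TT X'$.

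Embed the space $\g'$ of radial fields of $X'$ in $\CC^{N+2}$ by $\xi\mapsto(\langle\xi,\deg z_k\rangle)_k$. The $z_k$ have the degrees of the Cox variables of a toric $\PP^1$-bundle over $X$. So the images of the $e_k$ in the $(n+1)$-dimensional space $\CC^{N+2}/\g'$ are the generators of its rays; in particular they are non-zero and distinct. The linear form
\[ \ell(a)=a_1+a_2+a_{N+1}-a_{N+2} \]
vanishes on $\g'$. Since $1\leq q\leq n$, a general subspace $W\supseteq\g'$ of codimension $q$ contains no $e_k$, contains no $e_k-e_l$ with $k\neq l$, and is not contained in $\ker\ell$. Fix a subspace with these three properties, and put $\FF_t=[z^*\omega_W]$. By Lemma \ref{monomial}, this is a tame foliation on $X'$ of degree $\sum\deg z_k$.

In either coordinate system, the kernel of $z^*\omega_W$ is freely generated by $w$ and the fields $\sum a_kz_k\,\partial/\partial z_k$, for $a$ in a basis of $W$. Indeed, their exterior product is $z^*\omega_W$ up to a unit, and this form has no zeros in codimension one. So $v\mapsto(v(z_k)/z_k)_k$ maps the kernel onto $W\otimes\OO$. Dividing by the radial fields, we get
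\begin{equation}\label{ext}
0\longrightarrow\LL\longrightarrow\TT\FF_t\longrightarrow(W/\g')\otimes\OO_{X'}\longrightarrow0.
\end{equation}

For $t=0$, an element $a\in W$ is the image of the global field
\[ \sum_{k\leq N}a_kx_k\partial_k+a_{N+1}y_0\frac{\partial}{\partial y_0}+(a_{N+2}-2a_1)y_1\frac{\partial}{\partial y_1}+(a_{N+2}-2a_2)y_2\frac{\partial}{\partial y_2}. \]
Hence $\TT\FF_0\simeq\LL\oplus\OO_{X'}^{n+1-q}$. We have $h^1(\OO_{X'})=0$. Also $h^1(\LL^{-1})=0$, because $\LL^{-1}$ restricts to $\OO_{\PP^2}(-1)$ on the fibres.

Let $t\neq0$, and consider a global section of $\TT\FF_t$. Since $h^1(\OO_{X'})=0$, it lifts to a polynomial field $v$ of degree zero. Then $v(z_k)=a_kz_k$ for constants $a_k$ that represent its image in $W/\g'$. Reducing $v(\sigma_t)=a_{N+2}\sigma_t$ modulo the ideal $(x_1^2,x_2^2)$ gives
\[ t\,\ell(a)\,x_1x_2y_0\equiv0 . \]
So $\ell(a)=0$. As $W\not\subseteq\ker\ell$, the sequence \eqref{ext} does not split.

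Suppose that $\TT\FF_t$ were nevertheless a sum of line bundles. It restricts to $\OO(1)\oplus\OO^{n+1-q}$ on the fibres. So one summand $\LL'$ has degree one on the fibres, and the others have degree zero. There is no non-zero map from a line bundle of fibre degree one to one of fibre degree zero. Hence $\LL\subseteq\LL'\subseteq\LL$, and \eqref{ext} splits, a contradiction.
\end{proof}

\begin{ej}
For $X=\PP^1$ we get $X'=\PP^1\times\PP^2$ and $\LL=\OO(-2,1)$. The hyperplane $W=\{2a_1-4a_2-a_3+a_4=0\}$ has the three required properties. It gives the first integral $x_1^2\sigma_t/(x_2^4y_0)$, which is the one in the introduction. At the generic point of the irrelevant subspace $\{x_1=x_2=0\}$, the singular ideal is
\[ (x_1b,\ x_2b,\ x_1^3x_2,\ x_1x_2^3),\qquad b=4x_1^2y_1+2x_2^2y_2+3t\,x_1x_2y_0 . \]
Its colength is $9$ for $t=0$ and $8$ for $t\neq0$. So the drop predicted by Theorem \ref{main2} occurs along the irrelevant locus. There is no conflict with \cite{V}, where singular sets are taken in the total coordinate space.
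\end{ej}

For distributions of large degree, the criterion of Remark \ref{rigid} is also necessary.

\begin{prop}\label{dist}
Let $X$ be smooth and projective, $2\leq q\leq n-2$, $\beta_1,\dots,\beta_p\in\Pic(X)$, and let $H$ be ample. For $m\gg0$ there are tame split distributions of type $(\beta_i-mH)$. All of them are stable if $h^1(X,\OO_X(\beta_i-\beta_j))=0$ for all $i,j$. Otherwise none of them is stable.
\end{prop}

\begin{proof}
Put $E_0=\bigoplus\OO_X(\beta_i)$. For $m\gg0$, the bundle $E_0^\vee\otimes\TT X(mH)$ is globally generated and has no $H^1$. A general map $E_0(-mH)\to\TT X$ then drops rank in codimension at least $q+1\geq3$, and its image is a tame distribution. The stability statement is Remark \ref{rigid}.

Suppose that $0\neq\epsilon\in H^1(X,\OO_X(\beta_i-\beta_j))$. Then $i\neq j$, because $\Pic(X)$ is finitely generated. Let $E_t$ be obtained from $E_0$ by replacing $\OO_X(\beta_i)\oplus\OO_X(\beta_j)$ with the extension of class $t\epsilon$. For $t\neq0$ we have $h^0(E_t(-\beta_j))<h^0(E_0(-\beta_j))$, so $E_t\not\simeq E_0$.

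By cohomology and base change, the inclusion $E_0(-mH)\to\TT X$ of any tame distribution extends to maps $E_t(-mH)\to\TT X$ for $t$ near $0$. These still drop rank in codimension at least three. Their $p$-th exterior powers give a curve in $\DD_q(X,\alpha)$ whose tangent sheaves are the $E_t(-mH)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
If (a) holds, the irrelevant locus of $X$ has codimension at least three, by Example \ref{toric}. The same is then true for every toric $\PP^2$-bundle over $X$. On these varieties tameness implies $\codim B\geq3$, so Theorem \ref{main1} gives (b) and (c).

If (a) fails, say $D_1\cap D_2=\emptyset$, then (b) fails by Proposition \ref{counter}. Moreover $h^1(X,\OO_X(-D_1-D_2))\neq0$, since $D_1\cup D_2$ is disconnected. So (c) fails by Proposition \ref{dist}, applied with $\beta_1=-D_1-D_2$ and $\beta_i=0$ for $i>1$. Both families of counterexamples satisfy $h^1(\OO(-\alpha_i))=0$, the second by Serre vanishing.
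\end{proof}

In low degree, the subspaces attached to opposite rays cause no trouble.

\begin{prop}\label{three}
Let $\FF\in\FF_q(X,\alpha)$ be a split foliation on a complete toric variety. Suppose that every codimension two component of $B=S(\FF)\setminus K(\FF)$ is a subspace $P_{ij}$ with $u_i=-u_j$ and $\langle\xi_{ij},\alpha\rangle\leq3$. Then $\FF$ is stable. In particular, a tame split foliation on a product of projective spaces is stable if $\alpha$ has degree at most $3$ on each factor $\PP^1$.
\end{prop}

\begin{proof}
Let $P_{ij}\subseteq B$ be such a component. We are in case (b) of Lemma \ref{opposite}, so the integers $-\langle\xi_{ij},\alpha_k\rangle$ are non-negative. Their sum is $\langle\xi_{ij},\alpha+K_X\rangle=\langle\xi_{ij},\alpha\rangle-2\leq1$. Hence $\langle\xi_{ij},\alpha_k-\alpha_l\rangle\geq-1$ for all $k,l$.

Choose a homogeneous $f_{ij}\notin(x_i,x_j)$ that vanishes on the other components of $B$. The sets $P_{ij}\cap\{f_{ij}\neq0\}$ are disjoint and open in $B$, and the rest of $B$ has codimension at least three in $Y$. Restriction therefore gives a graded injection
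\[ H^1(Y\setminus B,\OO_Y)=H^2_B(R)\hookrightarrow\bigoplus H^2_{(x_i,x_j)}\big(R[1/f_{ij}]\big). \]
The summand of $P_{ij}$ is spanned by the classes $x_i^{-a}x_j^{-b}$, with $a,b\geq1$, multiplied by elements of $\xi_{ij}$-weight zero. So it lives in degrees $\beta$ with $\langle\xi_{ij},\beta\rangle\leq-2$. Thus $H^1(Y\setminus B,\OO_Y)$ vanishes in the degrees $\alpha_k-\alpha_l$, and Theorem \ref{general} applies.

For a product of projective spaces, the codimension two components of the irrelevant locus are the $P_{ij}$ of the factors $\PP^1$. This gives the last statement.
\end{proof}

\subsection{Equivariant foliations}

Let $X$ be a complete toric variety, $W\subseteq\tor$ a subspace of dimension $p$, and $\widetilde W\subseteq\CC^N$ its preimage. By Lemma \ref{monomial}, the foliation $\FF_W$ is defined by $\omega_{\widetilde W}$ and has degree $\sum_{u_k\notin W}[D_k]$. Every $T$-invariant foliation is of this form, with $W$ its tangent space at the identity of $T$.

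\begin{proof}[Proof of the Corollary]
A general $W\supseteq W_0$ contains no $u_k\notin W_0$, and no difference of two distinct such vectors. So $\FF_W$ has degree $\alpha$, and $\codim(S(\FF_W)\setminus K(\FF_W))\geq3$ by Lemma \ref{monomial}.

For each line $L=\CC u_i\subseteq W_0$, the vector field $u_i$ vanishes along $D_L=\sum_{u_j\in L}D_j$. Completing generators of these lines to a basis of $W$, we get an injection
\[ \bigoplus_L\OO_X(D_L)\oplus\OO_X^{p-\dim W_0}\longrightarrow\TT\FF_W . \]
It is an isomorphism by Remark \ref{frame}, since $\sum D_L=-K_X-\alpha$. Hence Theorem \ref{main1} applies to $\FF_W$.

The torus $T$ acts on $H^0(X,\TT X)=\mathrm{Lie}(\Aut^0(X))$, with zero weight space $\tor$. It also acts on $\Lambda^q_\alpha$, once $\alpha$ is represented by an invariant divisor. Call $\zeta\in\tor$ generic if it separates the weights in each of these two representations. This excludes finitely many hyperplanes. As $p>\dim W_0$, a general $W$ contains a generic $\zeta$. The adjoint action
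\[ \Aut^0(X)\times\tor\longrightarrow H^0(X,\TT X) \]
is then a submersion at $(1,\zeta)$.

Let $\FF'=[\omega']$ be close to $\FF_W$ in the classical topology. By the last statement of Theorem \ref{main1}, it is tangent to a global vector field $\zeta'$ close to $\zeta$. After translating $\FF'$ by an automorphism close to the identity, we may assume that $\zeta'$ is a generic element of $\tor$. The flow of $\zeta'$ preserves $\FF'$, so $\omega'$ is an eigenvector of $\zeta'$, and hence a weight vector of $T$. Thus $\FF'=\FF_{W'}$, with $W'$ close to $W$.

In particular $W'$ contains no $u_k\notin W_0$. Since $\FF_{W'}$ has degree $\alpha$, the space $W'$ must contain every $u_i\in W_0$, and so $W'\supseteq W_0$. The irreducible family in the statement therefore contains a neighbourhood of $\FF_W$, and its closure is an irreducible component.
\end{proof}

\begin{ej}
Suppose that $X$ is smooth and that $W_0$ contains opposite rays $u_i=-u_j$. Then both $\OO_X(D_i+D_j)$ and $\OO_X$ are summands of $\TT\FF_W$, and $h^1(X,\OO_X(-D_i-D_j))\neq0$. So both vanishing conditions mentioned in the introduction fail. The weaker hypothesis considered at the end of \cite[Section 3.1]{V} asks that the defining form be the contraction of the volume form with polynomial fields and a basis of $\g$. It fails too: such a form vanishes along $P_{ij}$, and $\omega_{\widetilde W}$ does not.
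\end{ej}

\end{document}
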